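\documentclass[a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\Rea}{Re}

\title{A short computer-free proof of Schmeisser's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmeisser conjectured in 1977 that, when the zeros of a polynomial of
degree $n\ge2$ lie in the closed unit disk, their convex hull is covered
by the closed disks of radius one about the critical points. Zhang
recently proved this, with a computer verification for $4\le n\le6000$.
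We give a short proof that can be checked by hand. Bernstein's comparison
of derivatives settles the degrees $n\le5$, and an upper and a lower bound
for a single value of the polynomial settle all other degrees at once.
\end{abstract}

\maketitle

\section{Introduction}

Sendov's conjecture of 1958 says that a polynomial of degree at least two
with zeros in the closed unit disk has a critical point within distance
one of each zero. Mazur~\cite{Maz26} proved it with computer assistance,
and Tao~\cite{Tao26} organized the proof around a polar inequality and an
origin inequality. Computer-free proofs are now available; see
Borrego-Morell~\cite{BM26} and the preprints discussed there. Our subject
is the following stronger statement, due to Schmeisser~\cite{Sch77}.
We write $H(p)$ for the convex hull of the zeros of $p$.

\begin{conj}[Schmeisser]\label{conj:main}
Suppose that $p$ has degree $n\ge2$ and that its zeros lie in the closed
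unit disk. Then each $\xi\in H(p)$ satisfies $|\xi-\zeta|\le1$ for some
zero $\zeta$ of $p'$. In no degree can the constant $1$ be lowered.
\end{conj}

Table~\ref{tab:known} lists earlier results, following the account
in~\cite{Zha26}. That paper also reports two preprints of Tang, which
claim the conjecture for large $n$ and for $n\ge6251$.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
Case & Reference\\
\hline
$n\le4$ & Schmeisser \cite{Sch69}\\
$n=5$ & G\'acs \cite{Gac71}\\
$H(p)$ a triangle, or inscribed in the unit circle & Schmeisser \cite{Sch77}\\
All $n$, with computer assistance & Zhang \cite{Zha26}\\
\hline
\end{tabular}
\medskip
\caption{Earlier results on Conjecture~\ref{conj:main}.}
\label{tab:known}
\end{table}

Zhang's proof is the only complete one known to us. It uses Schoenberg's
inequality, three bounds for elementary symmetric functions, recurrences
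for quadratic integrals, an analytic argument for $n\ge6001$, and $20107$
certified intervals for $4\le n\le6000$. We keep Zhang's geometric
starting point and need none of these ingredients. The only result on the
location of critical points that we quote is the Gauss--Lucas theorem: the
critical points of a nonconstant polynomial $p$ lie in $H(p)$.
In particular, Sendov's conjecture is not assumed.

\subsection{Notation}
Put $m=n-1$, let $\zeta_1,\ldots,\zeta_m$ be the zeros of $p'$ with
multiplicity, and let $a$ be a simple zero of $p$. Unless indicated
otherwise, sums and products run over $1\le j\le m$. Define
\begin{itemize}
\item $q_j:=1/(a-\zeta_j)$, \quad $\mu:=\frac1m\sum q_j$, \quad
$\rho:=\bigl(\frac1m\sum|q_j|^2\bigr)^{-1/2}$;
\item $\omega_j:=\rho^2|q_j|^2/m$, \quad $\gamma:=\sum\omega_j\zeta_j$;
\item $u:=|a-\gamma|^2/\rho^2$, \quad $\eps:=1-u$.
\end{itemize}
Since $\sum\omega_j=1$, the point $\gamma$ is a weighted centroid of the
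critical points. We deduce the conjecture from the following inequality.

\begin{thm}\label{thm:main}
If $p$ has degree $n\ge2$ and its zeros lie in the closed unit disk, then
at every simple zero $a$,
\[
\rho^2+|\gamma|^2\le1.
\]
\end{thm}

The weaker bound $\rho\le1$ is the quadratic Tang--Zhang inequality
of~\cite{ZhaQ}, which is therefore reproved here.

\subsection{High-level description of the proof}\leavevmode

\medskip\noindent
$\bullet$\enspace\textbf{Step I. Normalizing a counterexample.}
We rescale a counterexample to Theorem~\ref{thm:main} until
$\rho^2+|\gamma|^2=1$, and arrange that $p'(a)=1$. We put $\delta=1-|a|^2$
and $I=p(\gamma)/(\gamma-a)$.

\medskip\noindent
$\bullet$\enspace\textbf{Step II. A polar inequality without an integral.}
Bernstein's comparison of derivatives, applied at $1/\overline a$, gives
an explicit inequality in $m$, $u$, $\delta$, and $\rho$. It forces
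$m\ge5$ and bounds $m\delta u$ from below.

\medskip\noindent
$\bullet$\enspace\textbf{Step III. Two bounds at the weighted centroid.}
Integrating $p'$ from $\gamma$ to $1/\overline\gamma$, and from $a$ to
$\gamma$, gives respectively
\[
nu|I|\le\frac{u}{\sqrt{u+\delta}}
\qquad\text{and}\qquad
nu|I|\ge1-\frac{5\eps}{mu}.
\]
Together these bound $m\delta u$ from above, in contradiction with
Step~II.

\medskip
The main saving comes from the upper bound for $|I|$. In~\cite{Zha26} the
value at $1/\overline\gamma$ is reached by integrating from $a$. The two
quantities finally compared there differ, for $u$ near one, by an amount
of order $\eps/m$, so all error terms have to be estimated closely. Our
upper bound lies below $1$ by at least $\eps/2$, which leaves room for one
error estimate valid for every $m\ge5$.

\subsection{Organization of the paper}
Step~I occupies Section~\ref{sec:geometry} and Step~II occupies
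Section~\ref{sec:polar}. The two bounds of Step~III are proved in
Sections~\ref{sec:upper} and~\ref{sec:lower} and compared in
Section~\ref{sec:end}.

\subsection{Attribution and disclosure}
The choice of the zero $a$ in Lemma~\ref{lem:choice}, the weights
$\omega_j$, the quantities $\gamma$ and $u$, and the idea of reflecting
at both $a$ and $\gamma$ come from Zhang~\cite{Zha26}. In his notation,
Theorem~\ref{thm:main} reads $\Delta_s\ge|\mu|^2/s$. His argument by
contradiction passes through the reverse inequality for an enlarged $s$,
so we claim novelty for the proof and not for the statement. We have seen
only the version of~\cite{Zha26} dated November 13, 2026, and all
comparisons refer to it.

The coordinates $q_j$ and the plan of opposing a polar inequality to an
estimate for $\int p'$ go back to Mazur and Tao~\cite{Maz26,Tao26}. The
comparison of derivatives in Lemma~\ref{lem:polar}, with its proof, is
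classical and is due to Bernstein; see~\cite[Chapter~14]{RS02}.
Identity~\eqref{eq:ode} is a centred form of the differential identity in
the Mazur--Tao argument. The centring and the bound \eqref{eq:omit}
follow~\cite{ZhaQ,Zha26}. The reduction of $m\le4$ to $m=4$ by concavity
also occurs in~\cite{BM26}, where the integral in
Lemma~\ref{lem:integral} is estimated by a different method.

This note was written by an AI system and has not been formalized in a
proof assistant.

\section{Weighted distances and normalization}\label{sec:geometry}

\begin{lem}[Choice of a zero]\label{lem:choice}
For each $\xi\in H(p)$ there is a zero $a$ of $p$ such that
\begin{equation}\label{eq:choice}
|\xi-z|^2\le|z|^2+|a-z|^2\qquad\text{for all }z\in\mathbb C.
\end{equation}
\end{lem}

\begin{proof}
Choose a zero $a$ maximizing $\Rea(a\overline\xi)$. As $\xi\in H(p)$, we
have $\Rea((a-\xi)\overline\xi)\ge0$. Hence
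\[
|z|^2+|a-z|^2-|\xi-z|^2=|z+\xi-a|^2+2\Rea((a-\xi)\overline\xi)\ge0.
\qedhere
\]
\end{proof}

\begin{lem}[Weighted distances]\label{lem:weighted}
At a simple zero $a$ we have $a-\gamma=\rho^2\overline\mu$ and
$0\le u\le1$. For all $z\in\mathbb C$,
\begin{align}
\sum\omega_j|z-\zeta_j|^2&=|z-\gamma|^2+\eps\rho^2,\label{eq:variance}\\
\left|\frac{p'(z)}{p'(a)}\right|
&\le\left(\eps+\frac{|z-\gamma|^2}{\rho^2}\right)^{m/2}.\label{eq:growth}
\end{align}
\end{lem}

\begin{proof}
First, $a-\gamma=\sum\omega_j/q_j=\rho^2\overline\mu$. Since $\gamma$ is
the weighted centroid, the left side of \eqref{eq:variance} equals
$|z-\gamma|^2+V$ with a constant $V\ge0$. At $z=a$ it equals $\rho^2$.
Thus $V=\eps\rho^2$ and $\eps\ge0$. Finally, the arithmetic--geometric
mean (AM--GM) inequality gives
\[
\left|\frac{p'(z)}{p'(a)}\right|^{2/m}
=\Bigl(\prod|q_j|^2|z-\zeta_j|^2\Bigr)^{1/m}
\le\frac1{\rho^2}\sum\omega_j|z-\zeta_j|^2.\qedhere
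\]
\end{proof}

Suppose that Theorem~\ref{thm:main} fails for $p$ and $a$. Then all zeros
of $p$ have modulus strictly less than $R:=(\rho^2+|\gamma|^2)^{1/2}$.
A translation of the zeros moves $\gamma$ with them and fixes $\rho$, so
this strict inequality survives a small translation. We may therefore
assume $a\ne0$ and $\gamma\ne0$. Replacing $p(z)$ by $p(Rz)$ divides the
zeros, $\gamma$, and $\rho$ by $R$. After also rotating the plane and
multiplying $p$ by a constant, we obtain
\begin{equation}\label{eq:normal}
\begin{gathered}
p(z)=c(z-a)\prod(z-z_j),\qquad 0<a<1,\qquad |z_j|<1,\qquad p'(a)=1,\\
\rho^2+|\gamma|^2=1,\qquad 0<\rho<1.
\end{gathered}
\end{equation}
We assume \eqref{eq:normal} throughout Sections~\ref{sec:polar}
and~\ref{sec:upper}, and put $\delta:=1-a^2\in(0,1)$. The identity
\begin{equation}\label{eq:disk}
|1-\overline wz|^2-|z-w|^2=(1-|z|^2)(1-|w|^2),
\end{equation}
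with $z=\gamma$ and $w=a$, gives
\begin{equation}\label{eq:agamma}
|1-a\gamma|^2=\rho^2(u+\delta).
\end{equation}

\section{A polar inequality}\label{sec:polar}

\begin{lem}[A pointwise polar inequality]\label{lem:polar}
Under \eqref{eq:normal},
\begin{equation}\label{eq:polar}
(1+\delta u)^{m/2}\ge1+\frac{m\delta}4\left(2+\eps+\frac\delta{\rho^2}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $g(z)=p(z)/(z-a)$ and
\[
P(z)=(z-a)z^m\,\overline{g(1/\overline z)}
=\overline c\,(z-a)\prod(1-\overline{z_j}z).
\]
On $|z|\ge1$ we have $p\ne0$, and $|P|\le|p|$ by \eqref{eq:disk}. For
every complex $\lambda$ with $|\lambda|>1$, the polynomial $P-\lambda p$
therefore has degree $n$ and no zero in $|z|\ge1$. By the Gauss--Lucas
theorem, neither $P'-\lambda p'$ nor $p'$ vanishes there. As $\lambda$ is
arbitrary, $|P'|\le|p'|$ on $|z|\ge1$.

We evaluate this at $z=1/a$. Since $g(a)=1$ and
$g'(a)=p''(a)/2=m\mu/2$, differentiating the first formula for $P$ gives
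\[
a^mP'(1/a)=1+m\delta\left(1-\frac{a\overline\mu}2\right).
\]
The real part of this number is the right side of \eqref{eq:polar},
because
\[
2\Rea(a\overline\mu)=\frac{2a\Rea(a-\gamma)}{\rho^2}
=\frac{a^2+|a-\gamma|^2-|\gamma|^2}{\rho^2}=1+u-\frac\delta{\rho^2}.
\]
On the other hand, \eqref{eq:growth} and \eqref{eq:agamma} give
\[
a^m|p'(1/a)|\le(\eps a^2+u+\delta)^{m/2}=(1+\delta u)^{m/2}.\qedhere
\]
\end{proof}

\begin{lem}[Consequences for the parameters]\label{lem:parameters}
Under \eqref{eq:normal}, we have $u>0$, $m\ge5$, and
\begin{gather}
(m-2)\delta u\ge\frac{20}3\left(1-\frac{4u}{3+u+\delta}\right),
\label{eq:main-lower}\\
\frac1{m-2}\le\delta+\rho^2,\label{eq:rho}\\
\eps^{m/2}\le\frac1n.\label{eq:eps}
\end{gather}
\end{lem}

\begin{proof}
Clearly \eqref{eq:polar} forces $u>0$. If $m\le4$, concavity gives
\[
(1+\delta u)^{m/2}\le(1+2\delta+\delta^2)^{m/4}
\le1+\frac{m\delta}4(2+\delta),
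\]
which contradicts \eqref{eq:polar} since $\rho<1$. Thus $m\ge5$.

Put $D=\delta/\rho^2$ and $v=(m-2)\delta u/2$. By \eqref{eq:polar},
\begin{equation}\label{eq:chain}
\frac{2+\eps+D}{2u}\le\frac{(1+\delta u)^{m/2}-1}{m\delta u/2}
=\int_0^1(1+t\delta u)^{m/2-1}\dd t\le\int_0^1\ee^{tv}\dd t.
\end{equation}
We have $1/(l+1)!\le2(3/10)^l$ for $l=1,2$, and then for all $l\ge1$ by
induction. If $\theta:=3v/10<1$, it follows that
\[
\int_0^1\ee^{tv}\dd t=\sum_{l\ge0}\frac{v^l}{(l+1)!}\le\frac{1+\theta}{1-\theta}.
\]
Inserting this in \eqref{eq:chain} and solving for $\theta$ yields
\[
\frac3{20}(m-2)\delta u=\theta\ge1-\frac{4u}{3+u+D},
\]
an inequality that also holds when $\theta\ge1$. As $D\ge\delta$, we get
\eqref{eq:main-lower}. As $u\le1$, we also get
\[
(m-2)\delta\ge\frac{20}3\cdot\frac D{4+D}\ge\frac D{1+D}
=\frac\delta{\delta+\rho^2},
\]
which is \eqref{eq:rho}.

Finally, put $x=mu/2$. By \eqref{eq:polar},
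$\ee^{\delta x}-1-\delta x\ge m\delta(3\eps+\delta)/4$. Since $\delta<1$,
the exponential series gives
\[
\ee^x-1-x\ge\frac{\ee^{\delta x}-1-\delta x}{\delta^2}
\ge\frac m4(3\eps+1)=m-\frac{3x}2.
\]
Also $1/u\le\ee^v\le\ee^x$ by \eqref{eq:chain}. Therefore
\[
n\le\ee^x+\frac x2\le\ee^x\left(1+\frac{xu}2\right)
\le\exp\left(\frac m2\Bigl(u+\frac{u^2}2\Bigr)\right),
\]
and \eqref{eq:eps} follows from $1-u\le\exp(-u-u^2/2)$.
\end{proof}

\section{An upper bound at the weighted centroid}\label{sec:upper}

Since $u>0$, we have $\gamma\ne a$. Set
\begin{equation}\label{eq:I}
I:=\frac{p(\gamma)}{\gamma-a}=\int_0^1p'(a+t(\gamma-a))\dd t
=\int_0^1\prod\bigl(1-t(a-\gamma)q_j\bigr)\dd t.
\end{equation}

\begin{lem}[Reflection at the centroid]\label{lem:upper}
Under \eqref{eq:normal}, $n|I|\le(u+\delta)^{-1/2}$.
\end{lem}

\begin{proof}
Put $\kappa=|1-a\gamma|/|\gamma-a|$, so that $\kappa^2=1+\delta/u$ by
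\eqref{eq:agamma}. Applying \eqref{eq:disk} to each $z_j$, we find
\[
|\gamma|^n|p(1/\overline\gamma)|
=|c|\,|1-a\gamma|\prod|1-\overline{z_j}\gamma|\ge\kappa|p(\gamma)|.
\]
Now integrate \eqref{eq:growth} along the segment from $\gamma$ to
$1/\overline\gamma=\gamma+\rho^2/\overline\gamma$. Using the convexity of
$r\mapsto r^{m/2}$ with weights $|\gamma|^2$ and $\rho^2$, and then
\eqref{eq:eps}, we obtain
\[
|\gamma|^n|p(1/\overline\gamma)-p(\gamma)|
\le\rho^2\int_0^1(|\gamma|^2\eps+\rho^2t^2)^{m/2}\dd t
\le\rho^2\left(|\gamma|^2\eps^{m/2}+\frac{\rho^2}n\right)\le\frac{\rho^2}n.
\]
The last two displays imply
\begin{equation}\label{eq:gap}
(\kappa-|\gamma|^n)\,|p(\gamma)|\le\frac{\rho^2}n.
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{eq:rho}, and Bernoulli's
inequality,
\[
(1+\rho)^2\le\left(1+\frac1{m-2}\right)\bigl(1+(m-2)\rho^2\bigr)
\le(1+\delta)(1+\rho^2)^{m-1}\le\frac{\kappa^2}{(1-\rho^2)^{m-1}}.
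\]
Thus $(1+\rho)|\gamma|^{m-1}\le\kappa$. Multiplying by $1-\rho$ gives
$|\gamma|^n\le(1-\rho)\kappa$, that is, $\kappa-|\gamma|^n\ge\rho\kappa$.
Hence \eqref{eq:gap} yields $n|p(\gamma)|\le\rho/\kappa$. It remains to
divide by $|\gamma-a|=\rho\sqrt u$.
\end{proof}

\section{A lower bound at the weighted centroid}\label{sec:lower}

The two lemmas of this section do not involve $p$. For $0<u\le1$, write
$\eps=1-u$ and $B(t)=1-2ut+ut^2$.

\begin{lem}[A quadratic integral]\label{lem:integral}
For $0<u<1$ and real $k\ge1$,
\[
\int_0^1tB(t)^k\dd t
\le\frac{13}{18(k+1)(k+2)u^2}-\frac{\eps^{k+1}}{2(k+1)u}.
\]
\end{lem}

\begin{proof}
Let $\psi(r)=(1-ur)^k$ and $y=y(t)=t(2-t)$, so that $B(t)^k=\psi(y)$.
The polynomial $W(t)=t^3(1-t)^2(4-t)/12$ vanishes at $0$ and $1$ and
satisfies $W'=(y^2/4-t^2/2)y'$. Two integrations by parts therefore give
\[
\int_0^1\left(t-\frac{yy'}2\right)\psi(y)\dd t
=\frac{\psi(1)}4+\int_0^1W'\psi'(y)\dd t
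=\frac{\psi(1)}4-\int_0^1W\psi''(y)y'\dd t.
\]
The last integrand is nonnegative, so
\begin{equation}\label{eq:convex}
\int_0^1tB(t)^k\dd t\le\frac12\int_0^1r\psi(r)\dd r+\frac{\eps^k}4.
\end{equation}
For the first term on the right, we have
\[
\int_0^1r\psi(r)\dd r\le\int_0^{1/u}r\psi(r)\dd r-\int_1^{1/u}\psi(r)\dd r
=\frac1{(k+1)(k+2)u^2}-\frac{\eps^{k+1}}{(k+1)u}.
\]
For the second, $u^2(1-u)^k$ is largest at $u=2/(k+2)$, whence
\[
(k+1)(k+2)u^2\eps^k\le\frac{4(k+1)k^k}{(k+2)^{k+1}}\le\frac89.
\]
Indeed, the middle expression equals $8/9$ at $k=1$, and its logarithmic
derivative is $\frac1{k+1}+\frac1{k+2}-\int_k^{k+2}r^{-1}\dd r<0$.
Inserting both bounds in \eqref{eq:convex} proves the lemma, since
$\frac12+\frac29=\frac{13}{18}$.
\end{proof}

\begin{lem}[An integrated product]\label{lem:lower}
Let $m\ge5$, $n=m+1$, and $0<u\le1$. If $w_1,\ldots,w_m\in\mathbb C$
satisfy $\sum w_j=\sum|w_j|^2=mu$, then
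\[
\left|nu\int_0^1\prod(1-tw_j)\dd t-1\right|\le\frac{5\eps}{mu}.
\]
\end{lem}

\begin{proof}
The numbers $\eta_j=w_j-u$ satisfy $\sum\eta_j=0$ and
$\sum|\eta_j|^2=mu\eps$. If $u=1$, then every $w_j$ equals $1$ and both
sides vanish. Assume $u<1$, and put
\[
F(t)=\prod(1-tw_j),\qquad F_j(t)=\prod_{i\ne j}(1-tw_i),\qquad L(t)=1-ut.
\]
From $Lw_j=u(1-tw_j)+\eta_j$ we get $(LF)'+nuF=-\sum\eta_jF_j$. Since
$LF_j=F+t\eta_jF_j$ and $\sum\eta_j=0$, this becomes
\begin{equation}\label{eq:ode}
(LF)'+nuF=-\frac tL\sum\eta_j^2F_j,\qquad0\le t\le1.
\end{equation}
We have $\sum|1-tw_j|^2=mB(t)$ and $0<B(t)\le L(t)$. The AM--GM
inequality thus gives $|F(1)|\le\eps^{m/2}$ and
\begin{equation}\label{eq:omit}
|F_j(t)|\le\left(\frac{mB(t)}{m-1}\right)^{(m-1)/2}
\le\sqrt\ee\,L(t)B(t)^{(m-3)/2}.
\end{equation}
Integrate \eqref{eq:ode} and apply Lemma~\ref{lem:integral} with
$k=(m-3)/2\ge1$:
\begin{align*}
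\left|nu\int_0^1F\dd t-1\right|
&\le\eps^{(m+2)/2}+\sqrt\ee\,mu\eps\int_0^1tB(t)^{(m-3)/2}\dd t\\
&\le\eps^{(m+2)/2}-\frac{\sqrt\ee\,m}{m-1}\,\eps^{(m+1)/2}
+\frac{26\sqrt\ee}9\cdot\frac{m^2}{m^2-1}\cdot\frac\eps{mu}.
\end{align*}
The first two terms of the last line have a negative sum. The coefficient
of $\eps/(mu)$ is at most
$\frac{26}9\cdot\frac{33}{20}\cdot\frac{25}{24}=\frac{715}{144}<5$.
\end{proof}

\section{Comparison of the two bounds}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the theorem fails, we may assume \eqref{eq:normal}. Then $m\ge5$ and
$u>0$ by Lemma~\ref{lem:parameters}. Since $a-\gamma=\rho^2\overline\mu$,
the numbers $w_j=(a-\gamma)q_j$ in \eqref{eq:I} satisfy
$\sum w_j=\sum|w_j|^2=mu$. Lemmas~\ref{lem:lower} and~\ref{lem:upper} and
the AM--GM inequality give
\[
1-\frac{5\eps}{mu}\le nu|I|\le\frac u{\sqrt{u+\delta}}
\le\frac12\left(u+\frac u{u+\delta}\right).
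\]
The right side is less than one, so $\eps>0$. Comparing arithmetic and
harmonic means, we obtain
\[
\frac{5\eps}{mu}\ge\frac12\left(\eps+\frac\delta{u+\delta}\right)
\ge\frac{2\eps\delta}{\delta+\eps(u+\delta)}.
\]
Hence $m\delta u\le\frac52(\delta+\eps(u+\delta))$. Combining this with
\eqref{eq:main-lower} eliminates the degree and leaves $\Phi(\delta)\le0$,
where
\[
\Phi(d):=\frac{20}3\left(1-\frac{4u}{3+u+d}\right)+2du
-\frac52\bigl(d+\eps(u+d)\bigr).
\]
However, $\Phi$ is concave on $[0,1]$, and
\[
\Phi(0)=\eps\left(\frac{20}{3+u}-\frac{5u}2\right)>0,\qquad
\Phi(1)=\frac{15u^3+72u^2-102u+40}{6(4+u)}>0,
\]
the latter because $102^2<4\cdot72\cdot40$. So $\Phi(\delta)>0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Conjecture~\ref{conj:main}]
Given $\xi\in H(p)$, take the zero $a$ from Lemma~\ref{lem:choice}. If $a$
is multiple, it is itself a critical point, and \eqref{eq:choice} with
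$z=a$ gives $|\xi-a|\le|a|\le1$. If $a$ is simple, then
\eqref{eq:variance}, \eqref{eq:choice} with $z=\gamma$, and
Theorem~\ref{thm:main} give
\[
\min_j|\xi-\zeta_j|^2\le|\xi-\gamma|^2+\eps\rho^2
\le|\gamma|^2+|a-\gamma|^2+\eps\rho^2=|\gamma|^2+\rho^2\le1.
\]
For $p(z)=c(z^n-\omega)$ with $c\ne0$ and $|\omega|=1$, the derivative
vanishes only at $0$, which is at distance one from every zero. The
constant $1$ is therefore optimal in each degree.
\end{proof}

\begin{thebibliography}{Zha26b}

\bibitem[BM26]{BM26}
J.~A. Borrego-Morell, \emph{An elementary proof of Sendov's conjecture via
the polar--origin inequalities}, arXiv:2611.37234 (2026).

\bibitem[G\'ac71]{Gac71}
F.~G\'acs, \emph{On polynomials whose zeros are in the unit disk},
J. Math. Anal. Appl. \textbf{36} (1971), 627--637.

\bibitem[Maz26]{Maz26}
L.~Mazur, \emph{A computer-assisted proof of Sendov's conjecture},
preprint, ProofAtlas, August 5, 2026.

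\bibitem[RS02]{RS02}
Q.~I. Rahman and G.~Schmeisser, \emph{Analytic theory of polynomials},
Oxford University Press, Oxford, 2002.

\bibitem[Sch69]{Sch69}
G.~Schmeisser, \emph{Bemerkungen zu einer Vermutung von Ilieff},
Math. Z. \textbf{111} (1969), 121--125.

\bibitem[Sch77]{Sch77}
G.~Schmeisser, \emph{On Ilieff's conjecture},
Math. Z. \textbf{156} (1977), 165--173.

\bibitem[Tao26]{Tao26}
T.~Tao, \emph{A digestion of the proof of Sendov's conjecture},
What's New (blog), August 12, 2026.

\bibitem[Zha26a]{ZhaQ}
T.~Zhang, \emph{Beyond Sendov's conjecture: the quadratic Tang--Zhang
inequality}, arXiv:2609.19126 (2026).

\bibitem[Zha26b]{Zha26}
T.~Zhang, \emph{A proof of Schmeisser's conjecture}, arXiv:2611.19084,
version dated November 13, 2026. Also listed under the title
\emph{A proof of Schmeisser's conjecture and its refinements}.

\end{thebibliography}

\end{document}
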